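\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[All constituents of plethysms]{Generalized Foulkes modules and the set of all constituents of plethysms of Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper reduces the question of whether $s_\lambda$ appears in the plethysm $s_\nu\circ s_{(m)}$, for $m\ge3$, to a case in which every partition has at most $N^C$ boxes. Here $C$ is an absolute constant, and $N$ bounds the number of parts of $\lambda$ and the number of boxes of $\nu$ outside its first row. If $|\nu|$ and $m$ are both large, then every $\lambda$ with enough boxes outside its first row appears. If either is bounded, then the set of constituents is periodic beyond a polynomial threshold. As corollaries, the semigroup of constituents of the Foulkes modules is generated in polynomial degree, and the two sides of Foulkes' Conjecture have the same constituents with few parts. We also give a criterion, in terms of the dominance order, for $s_\lambda$ to appear in a plethysm of two arbitrary Schur functions.
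\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ and $\nu$ be partitions of $m$ and $n$. The Schur functions $s_\lambda$ appearing in the plethysm $s_\nu\circ s_\mu$ correspond to the Specht summands $S^\lambda$ of the generalized Foulkes module $H_\mu^\nu$ for $S_{mn}$. Paget and Wildon \cite{PW} found those constituents that are maximal or minimal in the dominance order $\unlhd$. Our aim is to describe the constituents lying between these extremes.

We concentrate on the case $\mu=(m)$, which includes the plethysms in Foulkes' Conjecture and in Stanley's Problem~9 \cite{Stanley}. Deciding whether $s_\lambda$ appears in $s_{(n)}\circ s_{(3)}$ is already NP-hard \cite{FI}, so a simple description of all constituents cannot be expected. We show that the difficulty is confined to partitions whose size is polynomial in their number of parts, and that all other cases follow from these by explicit rules.

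Partitions are added componentwise, and $\ell(\lambda)$ is the number of parts of $\lambda$.

\begin{definition}{\ }
\begin{itemize}
\item[(i)] The \emph{body} of $\lambda$ is $\bar\lambda=(\lambda_2,\lambda_3,\ldots)$.
\item[(ii)] Let $\omega_k=(1^k)$, and let $c_k(\lambda)=\lambda_k-\lambda_{k+1}$ be the number of columns of $\lambda$ of length $k$. Thus $\lambda=\sum_kc_k(\lambda)\omega_k$.
\item[(iii)] A \emph{triple} $(\nu,m,\lambda)$ consists of $m\in\mathbb N$, a partition $\nu$ of some $n$, and a partition $\lambda$ of $mn$. It is \emph{positive} if $s_\lambda$ appears in $s_\nu\circ s_{(m)}$.
\item[(iv)] For $N\ge3$, a triple is \emph{$N$-bounded} if $\ell(\lambda)\le N$ and $|\bar\nu|\le N$.
\end{itemize}
\end{definition}

The first theorem deals with the case when $m$ and $n$ are both large, and the second with the cases when one of them is bounded.

\begin{theorem}\label{thm:large}
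Let $(\nu,m,\lambda)$ be $N$-bounded, with $m,n\ge2N^{27}$. If $|\bar\lambda|\ge N^{27}$ then the triple is positive. Otherwise the multiplicity of $s_\lambda$ in $s_\nu\circ s_{(m)}$ depends only on $\bar\lambda$ and $\bar\nu$.
\end{theorem}

\begin{theorem}\label{thm:period}
There is an absolute constant $C$ with the following properties.
\begin{itemize}
\item[(i)] Let $(\nu,m,\lambda)$ be $N$-bounded with $m\ge3$. Let $q+1$ be a prime with $N<q+1\le2N$. If $c_k(\lambda)\ge(mN)^C$, then $(\nu,m,\lambda)$ is positive if and only if
\[ \bigl(\nu-(qk),\ m,\ \lambda-mq\,\omega_k\bigr) \]
is positive.
\item[(ii)] Let $(\nu,m,\lambda)$ be any triple. If $c_k(\lambda)\ge Cn^9$, then $(\nu,m,\lambda)$ is positive if and only if
\[ \bigl(\nu,\ m-2k,\ \lambda-2n\,\omega_k\bigr) \]
is positive.
\end{itemize}
\end{theorem}

Together these theorems cover all $n$ and all $m\ge3$.

\begin{corollary}\label{cor:kernel}
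There are an absolute constant $C'$ and an algorithm that, given an $N$-bounded triple with $m\ge3$, returns a triple $(\nu^\star,m^\star,\lambda^\star)$ with $|\lambda^\star|\le N^{C'}$ that is positive if and only if the given triple is. The running time is polynomial in $N$ and $\log(mn)$.
\end{corollary}

Conjugating partitions gives corresponding results for $\mu=(1^m)$. For general $\mu$, every constituent satisfies $\lambda\unlhd n\mu$. The final theorem is a converse, up to a margin that depends only on $n$.

\begin{theorem}\label{thm:general}
Let $n\ge5$ and let $\lambda$ be a partition of $mn$ with at most $n$ parts. Suppose that, for some $k$ with $2\le k\le n-2$, we have $c_1(\mu)\ge2kn^5$, $c_k(\lambda)\ge2n^6$ and
\[ \lambda_1+\cdots+\lambda_i\le n(\mu_1+\cdots+\mu_i)-2n^6\max(k-i,0)\quad\text{for all $i\ge1$.} \]
Then, for every partition $\nu$ of $n$, the multiplicity of $s_\lambda$ in $s_\nu\circ s_\mu$ is at least $\dim S^\nu$.
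\end{theorem}

\begin{example}\label{ex:three}
Take $N=3$ and $\nu=(n)$. D\"orfler, Ikenmeyer and Panova \cite[\S3]{DIP} observed that no constituent has body $(1)$, $(1,1)$, $(2,1)$, $(3,1)$ or $(3,3)$. They showed, with the help of a computer, that when $m=6$ and $n\ge15$ all other partitions with at most three parts appear. A constituent remains one when $m$ or $n$ is increased with its body fixed. Hence, by Theorem~\ref{thm:large}, the same five bodies are the only exceptions for all sufficiently large $m$ and $n$. The theorem says that there is such a finite list for every $N$, and that its members have polynomial size.
\end{example}

These results concern the vanishing of plethysm coefficients. They do not give the combinatorial rule that Stanley asked for, and they do not prove Foulkes' Conjecture. We have not tried to optimize the exponents. By Proposition~\ref{prop:vanish}, the bound on $|\bar\lambda|$ in Theorem~\ref{thm:large} must be at least quadratic in $N$.

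\subsection*{Motivation}
For each $m$, the partitions with at most $N$ parts appearing in some $s_{(n)}\circ s_{(m)}$ form a semigroup. It records which highest weights occur among the concomitants of a form of degree $m$ in $N$ variables. It is finitely generated, but the general degree bounds of invariant theory are exponential in $N$, and for generators of \emph{rings} of invariants exponential growth does occur, already for tuples of cubic forms \cite{DM}. Theorem~\ref{thm:period}(i) implies that the semigroup is nevertheless generated in polynomial degree. Knowledge of such semigroups was the main tool in the work \cite{BIP,DIP} on geometric complexity theory.

A second motivation is Foulkes' Conjecture, that $s_{(b)}\circ s_{(a)}-s_{(a)}\circ s_{(b)}$ is Schur positive when $a\le b$. Recent preprints \cite{OAI} prove it for $a=6$ and for $b\ge a(a-1)$. Theorem~\ref{thm:large} compares the constituents on the two sides with no restriction on $b/a$.

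\subsection*{Background}
The multiplicities of the maximal constituents were found in \cite{dBPW}. Away from the extremes, earlier results are of three kinds.

The first kind concerns special shapes. Weintraub's conjecture, that all even partitions with at most $n$ parts appear in $s_{(n)}\circ s_{(m)}$ when $m$ is even, was proved in \cite{BCI}. For partitions with two parts and $\nu=(n)$, Theorem~\ref{thm:large} follows from the strict unimodality theorem of Pak and Panova \cite{PP}. B\"urgisser, Ikenmeyer and Panova \cite{BIP} found many constituents with a very long first row. The work closest to ours is \cite{DIP}, where generators of the semigroup are computed for $(N,m)=(3,6)$ and $(4,7)$. The idea of writing a partition as a small piece plus rectangles is taken from \cite{BIP,DIP}.

The second kind consists of stability theorems \cite{CT,Brion,PWstab}. The second assertion of Theorem~\ref{thm:large} is of this known type, and is included to complete the description.

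The third kind is asymptotic. When $n$ is fixed and the other data grow, plethysm coefficients are generically governed by the regular representation of $S_n$: see \cite{Howe,KM}. Theorem~\ref{thm:general} is an effective result in this direction.

\subsection*{Outline}
In \S\ref{sec:prelim} we collect preliminary results, and in \S\ref{sec:models} we give two polynomial models for the multiplicity spaces. In \S\ref{sec:regular} we use cross-ratios to find regular representations of $S_n$ in the second model. In \S\ref{sec:span} we show that covariants of polynomial degree span all tensors at a general form. This is used in \S\ref{sec:cut} to cut a small non-zero highest weight vector out of a large one. These two sections are needed only for Theorem~\ref{thm:period}(i). The theorems are proved in \S\ref{sec:proofs} and applied in \S\ref{sec:apps}.

\section{Preliminary definitions and results}\label{sec:prelim}

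\subsection{Covariants}
We work over $\C$. Let $V$ have basis $e_1,e_2,\ldots$ and dual basis $x_1,x_2,\ldots$, with $\dim V$ finite and sufficiently large. Put $V_k=\langle e_1,\ldots,e_k\rangle$. Let $B\le\GL(V)$ be the group of upper triangular matrices. A partition $\kappa$ defines the character $\kappa(g)=\prod_ig_{ii}^{\kappa_i}$ of $B$. Set
\[ \eps_k=\sum_{\sigma\in S_k}\sgn(\sigma)\,e_{\sigma(1)}\otimes\cdots\otimes e_{\sigma(k)},\qquad D_j=\dim\Sym^{m-1}V_j^*=\binom{m+j-2}{m-1}. \]

Let $X$ and $X_k$ be the spaces of symmetric $m$-linear forms on $V$ and $V_k$. We identify such forms with homogeneous polynomials of degree $m$. The group $\GL(V)$ acts by $(F\circ g)(v_1,\ldots,v_m)=F(gv_1,\ldots,gv_m)$.

A \emph{covariant of weight $\kappa$} is a polynomial map $\Phi$ from $X$, or a power of $X$, to a $B$-module, such that
\[ \Phi(F\circ g)=\kappa(g)\,g^{-1}\Phi(F)\quad\text{for all $g\in B$.} \]
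The form $F$ itself is a covariant of weight $0$, and the constant $\eps_k$ is a covariant of weight $\omega_k$. Tensor products and contractions of covariants are covariants, and their weights add. We may also restrict covectors to $V_k$. The scalar covariants are the highest weight vectors.

A map on $X_j$ is a \emph{$\GL_j$-covariant of weight $c$} if it satisfies the identity above for all $g\in\GL(V_j)$, with $\det(g)^c$ in place of $\kappa(g)$. Composing such a polynomial map with the restriction $X\to X_j$ gives a covariant of weight $c\,\omega_j$. We use the same term for rational maps when we say so explicitly.

\subsection{Invariants that do not vanish at a sum of powers}
The first lemma is due to Glynn \cite{Glynn}. The proof is short, so we include it.

\begin{lemma}\label{lem:glynn}
Let $p=q+1$ be an odd prime. The sum, over all Latin squares of order $q$, of the product of the signs of the columns is non-zero.
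\end{lemma}

\begin{proof}
The sum is the coefficient of $\prod_{a,b}u_{ab}$ in $\det(u_{ab})^q$. The group $\GL_q(\overline{\mathbb F}_p)$ acts on the algebra $\overline{\mathbb F}_p[y_1,\ldots,y_q]/(y_1^p,\ldots,y_q^p)$. The top degree is one-dimensional, so by comparing degrees it affords $\det^q$. Hence, modulo $p$, $\det(u_{ab})^q$ is the coefficient of $\prod_by_b^q$ in $\prod_a(\sum_bu_{ab}y_b)^q$. The required coefficient is therefore congruent to $(q!)^q$, which is non-zero modulo $p$.
\end{proof}

The connection between Latin squares and invariants used next is well known: see \cite{BI}.

\begin{lemma}\label{lem:J}
Let $q+1$ be an odd prime, let $1\le k\le q$ and let $m\ge2$. There is a scalar $\GL_k$-covariant $J$ of weight $mq$ and degree $qk$ such that $J(x_1^m+\cdots+x_k^m)\ne0$.
\end{lemma}

\begin{proof}
If $m$ is even, contract $F^{\otimes k}$ with $\eps_k^{\otimes m}$, giving the $i$th factor of each $\eps_k$ to the $i$th copy of $F$. The value at $x_1^m+\cdots+x_k^m$ is $k!$. Take the $q$th power.

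Suppose that $m$ is odd. Let $S$ be a set of cells of a $q\times q$ square, with $k$ cells in each row and column. Consider the fillings of $S$ in which each of $1,\ldots,k$ appears once in each row and column. Let $\Lambda(S)$ be the sum over these fillings of the product of the signs of the columns. Group the Latin squares of order $q$ according to the set $S$ of cells with entries at most $k$. This expresses the sum in Lemma~\ref{lem:glynn} as $\sum_S\pm\Lambda(S)\Lambda(S^c)$, where $\Lambda(S^c)$ is defined using $q-k$ symbols. So $\Lambda(S)\neq0$ for some $S$.

Place a copy of $F$ in each cell of this $S$. Contract with $m-1$ copies of $\eps_k$ along each row and one copy along each column. The weight is $(m-1)q+q=mq$. Since $m-1$ is even, the value at $x_1^m+\cdots+x_k^m$ is $\Lambda(S)$.
\end{proof}

\subsection{A degree bound}
We need the following case of Derksen's bounds \cite[Theorem~1.1 and Proposition~1.2]{Derksen}.

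\begin{theorem}\label{thm:derksen}
Let $W$ be a non-trivial representation of $\SL_3(\C)$ whose matrix entries are polynomials of degree at most $A$ in the entries of the group element. Then $\C[W]^{\SL_3}$ is generated in degrees at most $4A^{16}\dim W$.
\end{theorem}

\section{Models for the multiplicity spaces}\label{sec:models}

\subsection{Polynomials in forms}
Take $r\ge\ell(\nu)$. Let $H(\nu,\lambda)$ be the space of polynomials in $(F_1,\ldots,F_r)\in X^r$ that are highest weight vectors of weight $\lambda$ for $\GL(V)$ and of weight $\nu$ for $\GL_r$. By Cauchy's formula, its dimension is the multiplicity of $s_\lambda$ in $s_\nu\circ s_{(m)}$. Clearly
\begin{equation}\label{eq:mult}
H(\nu,\lambda)\,H(\nu^\dagger,\lambda^\dagger)\subseteq H(\nu+\nu^\dagger,\lambda+\lambda^\dagger),
\end{equation}
and a product of non-zero elements is non-zero. We write $F$ for $F_1$.

Let $\Phi_\nu\in X^{\otimes n}$ be the tensor product, over the columns of $\nu$, of the tensors $F_1\wedge\cdots\wedge F_h$, where $h$ is the length of the column. A \emph{diagram} $T$ assigns to each of the $n$ factors of $X^{\otimes n}$ a \emph{block} of $m$ boxes of $\lambda$, so that the blocks partition the boxes. Place $\eps_k$ on each column of $\lambda$ of length $k$, and contract with $\Phi_\nu$ as prescribed by $T$. Call the result $f_T$.

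The $f_T$ span $H(\nu,\lambda)$. Indeed, pairing with $\Phi_\nu$ is a $\GL(V)$-equivariant surjection from $V^{\otimes mn}$ onto the polynomials of highest weight $\nu$ for $\GL_r$. Moreover, the highest weight vectors of weight $\lambda$ in $V^{\otimes mn}$ are spanned by the place permutations of the tensor product of the $\eps_k$.

A block is \emph{special} if it belongs to a column of $\nu$ of length at least $2$. There are at most $2|\bar\nu|$ special blocks. Every other block simply carries a copy of $F$.

\subsection{Polynomials in points}
Fix $n$. Realize the Schur module with highest weight $\mu$ as the space of polynomials in a tuple of covectors on $V$ that have highest weight $\mu$ for the general linear group mixing the covectors. Its $n$th tensor power consists of polynomials in $n$ such tuples. Let $Z(\mu,\lambda)$ be the subspace of highest weight vectors of weight $\lambda$ for $\GL(V)$. The group $S_n$ permutes the tuples. By Schur--Weyl duality,
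\[ Z(\mu,\lambda)\cong\bigoplus_\nu\,\langle s_\nu\circ s_\mu,s_\lambda\rangle\,S^\nu,\qquad \dim Z(\mu,\lambda)=\langle s_\mu^n,s_\lambda\rangle. \]
Multiplication of polynomials adds both $\mu$ and $\lambda$.

When $\mu=(m)$ we write $Z(\lambda)$, since $m=|\lambda|/n$. Its elements involve only the first covector $y_i$ of each tuple, and have degree $m$ in each $y_i$. They are spanned by products of the minors
\[ [i_1,\ldots,i_k]=\det\bigl(y_{i_a}(e_b)\bigr)_{1\le a,b\le k}, \]
with one minor of order $k$ for each column of $\lambda$ of length $k$. As an $S_n$-module, $Z(\lambda)$ is the $(m,\ldots,m)$-weight space of the irreducible $\GL_n$-module with highest weight $\lambda$. In particular, $Z(\lambda)\ne0$ if and only if $\ell(\lambda)\le n$.

\subsection{Stability}
We recall two known facts \cite{CT,Brion} in the form that we need.

\begin{lemma}\label{lem:stable}{\ }
\begin{itemize}
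\item[(i)] If $m\ge|\bar\lambda|$ then $Z(\lambda)\cong Z(\lambda+(n))$ as $S_n$-modules.
\item[(ii)] If $n\ge|\bar\lambda|+|\bar\nu|$ then $H(\nu,\lambda)\cong H(\nu+(1),\lambda+(m))$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), every monomial of the larger weight has degree $m+1>|\bar\lambda|$ in each $y_i$, and so is divisible by $\prod_iy_i(e_1)$. In (ii), every monomial of the larger weight has $n+1>|\bar\lambda|+|\bar\nu|$ factors, and so is divisible by $F(e_1,\ldots,e_1)$. Both divisors are highest weight vectors, and multiplication by them gives the isomorphisms.
\end{proof}

\section{Regular representations from cross-ratios}\label{sec:regular}

For $y=(y_1,\ldots,y_n)$ and $\sigma\in S_n$, let $y^\sigma=(y_{\sigma(1)},\ldots,y_{\sigma(n)})$. We say that a polynomial $\delta$ \emph{separates} if there is a point $y$ such that $\delta(y^\sigma)\ne0$ exactly when $\sigma=1$. The $S_n$-translates of a separating polynomial are linearly independent, and so span a regular representation.

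\begin{lemma}\label{lem:sep}
If $Z(\lambda^\dagger)$ has a separating element and $Z(\alpha,\beta)\ne0$, then $Z\bigl(\alpha+(|\lambda^\dagger|/n),\beta+\lambda^\dagger\bigr)$ contains a regular representation of $S_n$.
\end{lemma}

\begin{proof}
Let $\delta\in Z(\lambda^\dagger)$ separate and let $0\ne g\in Z(\alpha,\beta)$. Consider the square matrix of values of the translates of $\delta$ at the points $y^\sigma$. It is invertible for one $y$, and hence for general $y$. Choose such a $y$ at which $g$ is also non-zero. Some linear combination $\delta'$ of the translates is non-zero at $y$ and zero at every other $y^\sigma$. Then $g\delta'$ separates.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $n\ge5$.
\begin{itemize}
\item[(i)] If $2\le k\le n-2$ then $Z(2n^6\omega_k)$ has a separating element.
\item[(ii)] $Z\bigl(n^3(\omega_1+\omega_{n-1})\bigr)$ has a separating element.
\end{itemize}
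\end{lemma}

\begin{proof}
(i) Choose distinct $t_1,\ldots,t_n\in\C$ that are not permuted by any non-trivial M\"obius transformation. This is possible since $n\ge5$. Put $y_i=(1,t_i,t_i^2,\ldots)$, so that every minor is a non-zero Vandermonde determinant at every $y^\sigma$. For $4\le d\le n$, choose a set $I$ of $k-2$ indices not meeting $\{1,2,3,d\}$, and put
\[ \phi_d=\frac{[I,1,3]\,[I,2,d]}{[I,1,d]\,[I,2,3]}. \]
The value $\phi_d(y^\sigma)$ is a cross-ratio of $t_{\sigma(1)},t_{\sigma(2)},t_{\sigma(3)},t_{\sigma(d)}$. So $\phi_d$ takes at most $n^4$ values on the orbit of $y$. If $\phi_d(y^\sigma)=\phi_d(y)$ for all $d$, then a M\"obius transformation sends each $t_i$ to $t_{\sigma(i)}$, and so $\sigma=1$.

Let $h_d$ be the product of the images of the denominator of $\phi_d$ under the powers of an $n$-cycle. Then $h_d$ and $\phi_dh_d$ lie in $Z(2n\omega_k)$. Form the product of the polynomials $(\phi_d-v)h_d$, over all $d$ and all values $v\ne\phi_d(y)$ taken by $\phi_d$ on the orbit. It separates, and it has at most $n^5$ factors. Multiply by a power of $h_4$ to make the number of factors exactly $n^5$.

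(ii) Let $p_i=(-1)^i[i]\,[1,\ldots,i-1,i+1,\ldots,n]\in Z(\omega_1+\omega_{n-1})$. The group $S_n$ permutes the $p_i$, up to a common sign. For general $y$, the point $(p_1,\ldots,p_n)$ is a general point of the hyperplane $\sum_ip_i=0$. Hence the ratios $p_a/p_b$ with $a\ne b$ are distinct at $y$. The product of the $p_d-vp_1$, over $d\ge2$ and the values $v\neq (p_d/p_1)(y)$ of these ratios, therefore separates. It has at most $n^3$ factors, and we multiply by a power of $p_1$.
\end{proof}

\begin{proposition}\label{prop:regular}
Let $n\ge5$ and let $\lambda$ be a partition of $mn$ with at most $n$ parts. Suppose either that $c_k(\lambda)\ge2n^6$ for some $k$ with $2\le k\le n-2$, or that $c_1(\lambda),c_{n-1}(\lambda)\ge n^3$. Then $(\nu,m,\lambda)$ is positive for every partition $\nu$ of $n$.
\end{proposition}

\begin{proof}
Subtract from $\lambda$ the relevant weight in Lemma~\ref{lem:cross}. What remains is a partition $\beta$ with at most $n$ parts and with size divisible by $n$. So $Z(\beta)\ne0$, and Lemma~\ref{lem:sep} applies.
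\end{proof}

\section{Covariants of a general form span all tensors}\label{sec:span}

In this section $m\ge3$ and $j\ge4$. Our aim is the following proposition. It is important that the bound is linear in $L$.

\begin{proposition}\label{prop:span}
Let $L\ge0$ and $c\ge6j^3m^3(L+2jm)$, with $jc\equiv L\pmod m$. For general $F\in X_j$, the values at $F$ of the $\GL_j$-covariants $X_j\to V_j^{\otimes L}$ of weight $c$ span $V_j^{\otimes L}$.
\end{proposition}

The proof expands covariants in directions transverse to the orbit of $F^\circ=x_1^m+\cdots+x_j^m$, in the spirit of Luna's slice theorem. We write $F_{i_1\ldots i_m}=F(e_{i_1},\ldots,e_{i_m})$. Thus $F^\circ_{i_1\ldots i_m}$ is $1$ if all the indices agree and $0$ otherwise.

By Lemma~\ref{lem:J} and Bertrand's postulate, there is a scalar $\GL_j$-covariant $J$ with $J(F^\circ)\ne0$, whose weight $w_j$ is a multiple of $m$ and less than $2jm$. The differential $dJ_F$ lies in $X_j^*$, which we identify with the symmetric tensors in $V_j^{\otimes m}$. Define
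\[ \check F=\frac{m}{w_j}\,\frac{dJ_F}{J(F)}. \]
This is a rational $\GL_j$-covariant of weight $0$. Let $\mathcal G\subseteq X_j$ be the span of the monomials involving at least three variables.

\begin{lemma}\label{lem:dual}
If $G\in\mathcal G$ and $F=F^\circ+\theta G$, then $\check F=\sum_ie_i^{\otimes m}+O(\theta^2)$.
\end{lemma}

\begin{proof}
The form $F^\circ$ is fixed by the permutation matrices, and by the group $\mathcal D$ of diagonal matrices whose entries are $m$th roots of unity. So the value of $\check F$ at $F^\circ$ is also fixed by them, and is a multiple of $\sum_ie_i^{\otimes m}$. Euler's identity gives $\langle F,\check F\rangle=j$, so the multiple is $1$.

The derivative of $F\mapsto\check F$ at $F^\circ$ is $\mathcal D$-equivariant. It therefore sends a monomial $x^\alpha$ to a combination of monomials $e^\beta$ with $\alpha+\beta\equiv0\pmod m$. If $\alpha$ has at least three non-zero entries, then this congruence forces $|\alpha+\beta|\ge3m$. This is impossible, because $|\alpha+\beta|=2m$.
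\end{proof}

\begin{lemma}\label{lem:matrices}
There are $j^2$ polynomial $\GL_j$-covariants $X_j\to\End(V_j)$, each of weight $3jm^2w_j$, whose values at a general form are a basis of $\End(V_j)$.
\end{lemma}

\begin{proof}
Define rational covariants of weight $0$ as follows, summing over each index that appears both above and below:
\begin{align*}
\Gamma_{i_1\ldots i_m}&=F_{i_1\ldots i_m}-\sum\prod_{a=1}^mF_{i_ak_{a2}\ldots k_{am}}\prod_{b=2}^m\check F^{k_{1b}\ldots k_{mb}},\\
A^u_v&=\sum\Gamma_{vk_{12}\ldots k_{1m}}\,\check F^{uk_{21}\ldots k_{m1}}\prod_{a=2}^m\Gamma_{k_{a1}\ldots k_{am}}\prod_{b=2}^m\check F^{k_{1b}\ldots k_{mb}},\\
\Delta^u_v&=\sum\check F^{usk_3\ldots k_m}\,F_{vtk_3\ldots k_m}\,A^t_s .
\end{align*}
Put $F=F^\circ+\theta G$ with $G\in\mathcal G$. By Lemma~\ref{lem:dual}, the sum in the definition of $\Gamma$ is
\[ \sum_{k_2,\ldots,k_m}\ \prod_{a=1}^mF_{i_ak_2\ldots k_m}+O(\theta^2). \]
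Its constant term is $F^\circ_{i_1\ldots i_m}$. In each term linear in $\theta$, a factor $F^\circ$ forces $k_2=\cdots=k_m$. The entry of $G$ in that term then has at most two distinct indices, and so vanishes. Hence $\Gamma=\theta G+O(\theta^2)$. It follows that $A=\theta^mA_0+O(\theta^{m+1})$, where
\[ (A_0)^u_v=\sum_{k_2,\ldots,k_m}G_{vk_2\ldots k_m}\bigl(G_{uk_2\ldots k_m}\bigr)^{m-1}. \]
Since $m\ge3$, we also get $\Delta=\theta^m\Delta_0+O(\theta^{m+1})$, where $\Delta_0$ is the diagonal part of $A_0$.

Given $u$ and $v$, there are distinct $a,b\notin\{u,v\}$, because $j\ge4$. If $G$ is the sum of all monomials in $\mathcal G$, then $(A_0)^u_v>0$, as the term with indices $(a,b,\ldots,b)$ shows. If $u\ne v$ and $G=x_u^{m-2}x_ax_b$, then $(A_0)^u_u>0=(A_0)^v_v$. So, for general $G\in\mathcal G$, all entries of $A_0$ are non-zero and its diagonal entries are distinct.

For such a $G$, the matrices $\Delta_0^sA_0\Delta_0^t$ with $0\le s,t<j$ are a basis of $\End(V_j)$, by the Vandermonde determinant. Hence the $\Delta^sA\Delta^t$ are a basis for small $\theta\ne0$, and so for general $F$.

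Each term of $A$ involves $\check F$ at most $m^2$ times. Hence each term of $\Delta^sA\Delta^t$ involves it at most $(2j-1)(m^2+1)\le3jm^2$ times. Multiplying by $J^{3jm^2}$ clears the denominators.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:span}]
Choose $c_0\equiv c\pmod{w_j}$ with $L\le c_0<L+w_j$. Then $n_0=(jc_0-L)/m$ is a non-negative integer. Apply one of the matrices from Lemma~\ref{lem:matrices} to each of the $jc_0$ factors of $\eps_j^{\otimes c_0}$. As the choice of matrices varies, the results span $V_j^{\otimes jc_0}$ at a general $F$. Contracting the last $mn_0$ factors with $F^{\otimes n_0}\ne0$ maps this space onto $V_j^{\otimes L}$.

We have constructed spanning covariants of weight
\[ c_0(1+3j^2m^2w_j)\le6j^3m^3(L+2jm)\le c. \]
This weight is congruent to $c$ modulo $w_j$, so multiplying by a power of $J$ raises it to $c$.
\end{proof}

\section{Small constituents from large ones}\label{sec:cut}

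Throughout this section $(\nu,m,\lambda)$ is a positive $N$-bounded triple with $m\ge3$, and $T$ is a diagram with $f_T\ne0$. Let $q$ be as in Theorem~\ref{thm:period}(i) and put $w=mq$, so that $w<2mN$.

\begin{definition}
A \emph{reduction} of $(\nu,m,\lambda)$ is a pair $(\nu^\circ,\lambda^\circ)$ such that $H(\nu^\circ,\lambda^\circ)\ne0$, the body of $\nu^\circ$ is $\bar\nu$, and $\lambda=\lambda^\circ+w\eta$ for some partition $\eta$. Its \emph{size} is $|\lambda^\circ|$.
\end{definition}

Given $\ell$, we call a column of $\lambda$ \emph{long} if its length exceeds $\ell$, and \emph{short} otherwise. Let $z(\ell)$ be the number of boxes in long columns. The \emph{core} of $T$ consists of the special blocks and the blocks meeting a long column. It has at most $z(\ell)+2N$ blocks. In the next two lemmas we keep the core and replace the rest of $T$ by something small.

\begin{lemma}\label{lem:cut}
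Let $4\le j\le\ell\le D_j$ and put $Y=z(\ell)+5N$. If $c_j(\lambda)\ge(m\ell)^6Y$, then there is a reduction of size at most $(m\ell)^8Y$.
\end{lemma}

\begin{proof}
Write $z=z(\ell)$. \emph{Keep} every column of $\lambda$ that meets a block of the core. For each $k\le\ell$ other than $j$, keep fewer than $w$ further columns of length $k$, so that the number not kept is divisible by $w$. All long columns are kept, and the number of short columns kept is at most
\[ m(z+2N)+\ell w\le m\ell(z+4N). \]
Let $\kappa$ be the partition formed by the kept columns. Let $O$ be the set of their boxes that do not belong to the core. These boxes lie in short columns.

Contract the factors of $\Phi_\nu$ belonging to the core with the tensors $\eps_k$ on the kept columns. This gives a covariant $K$ of weight $\kappa$, with values in $V_\ell^{\otimes O}$. It is non-zero, since $f_T$ is obtained from it by further tensor products and contractions.

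Let $\iota_F:V_\ell\to(V_j^*)^{\otimes(m-1)}$ send $v$ to the restriction of $F(v,\cdot,\ldots,\cdot)$ to $V_j$. This map is injective for general $F$. Indeed, it is injective for
\[ F=x_1^m+\cdots+x_j^m+\sum_{j<s\le\ell}x_su_s, \]
where the $u_s$ are distinct monomials of degree $m-1$ in $x_1,\ldots,x_j$ that are not pure powers. Such monomials exist because $\ell\le D_j$. Applying $\iota_F$ to every factor of $K$ therefore gives a non-zero covariant $K'$ of weight $\kappa$ with values in $(V_j^*)^{\otimes L}$, where
\[ L=(m-1)|O|\le m^2\ell^2(z+4N). \]

Let $c'$ be the number of columns of length $j$ that were not kept. The core covers a multiple of $m$ boxes, and $m$ divides both $|\lambda|$ and $w$. Hence
\[ jc'\equiv-|\kappa|\equiv-|O|\equiv L\pmod m. \]
The threshold in Proposition~\ref{prop:span} is at most $6(m\ell)^5Y$. On the other hand, $c'\ge(m\ell)^6Y-mY\ge7(m\ell)^5Y$. So we may choose $c\equiv c'\pmod w$ that is at least this threshold and satisfies $c\le7(m\ell)^5Y\le c'$.

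By Proposition~\ref{prop:span}, there is a $\GL_j$-covariant $E$ of weight $c$ with $\langle K',E\rangle\ne0$. This polynomial is a highest weight vector of weight $\lambda^\circ=\kappa+c\,\omega_j$. It involves $F_2,F_3,\ldots$ only through the special blocks, which are unchanged. So it lies in $H(\nu^\circ,\lambda^\circ)$, where $\nu^\circ$ has body $\bar\nu$. By construction, $\lambda-\lambda^\circ$ is $w$ times a partition. Finally,
\[ |\lambda^\circ|\le z+m\ell^2Y+7\ell(m\ell)^5Y\le(m\ell)^8Y. \qedhere \]
\end{proof}

\begin{lemma}\label{lem:three}
There is a reduction of size at most $\bigl(m(z(3)+5N)\bigr)^{C_1}$, where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Take $\ell=3$ and $z=z(3)$. Let $L\le m(z+2N)$ be the number of boxes of the core lying in short columns. Then $f_T=\langle K,E\rangle$, where $K$ and $E$ are the following covariants. The first is the contraction of the core with the long columns, and has values in $(V_3^*)^{\otimes L}$. The second is the contraction of the other blocks with the short columns. It has values in $V_3^{\otimes L}$, and depends only on the restriction of $F$ to $V_3$.

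Pair $E$ with variable covectors $\xi_1,\ldots,\xi_L$. In its definition, replace $\eps_1$ by a variable $v\in V_3$ and $\eps_2$ by a variable $u\in\bigwedge^2V_3$. We obtain a multihomogeneous $\SL_3$-invariant polynomial on
\[ W=X_3\oplus(V_3^*)^L\oplus V_3\oplus\textstyle\bigwedge^2V_3, \]
which is linear in each $\xi_i$. By Theorem~\ref{thm:derksen}, it is a linear combination of products, of the same multidegree, of multihomogeneous invariants of degree at most $\beta=4(2m)^{16}\dim W$. Note that $\beta$ is bounded by a polynomial in $m$ and $L$.

Now set $v=\eps_1$ and $u=\eps_2$. Each of these invariants becomes a covariant, whose weight is determined by its multidegree. In each product, at most $L$ factors involve the $\xi_i$. Since $f_T\ne0$, one of the products gives a non-zero element
\[ \langle K,E_0\rangle\,f_1\cdots f_s\in H(\nu,\lambda), \]
where $E_0$ has degree at most $L\beta$ in $F$, and each $f_i$ is a highest weight vector on $X_3$ of degree at most $\beta$.

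The $f_i$ have at most $(m\beta+1)^3$ different weights, all of which are partitions. For as long as possible, delete $w$ of the $f_i$ having the same weight. The total weight deleted is $w$ times a partition. What remains is a non-zero highest weight vector of degree at most $z+2N+L\beta+w\beta(m\beta+1)^3$, and this gives the required reduction.
\end{proof}

If Lemma~\ref{lem:cut} does not apply, we must decrease $\ell$, and this enlarges the core. The final proof shows that $\ell$ falls fast enough for the core to stay of polynomial size.

\begin{proposition}\label{prop:reduction}
There is a reduction of size at most $(mN)^{C_0}$, where $C_0$ is an absolute constant.
\end{proposition}

\begin{proof}
Put $\ell_0=N$ and $Y_i=z(\ell_i)+5N$, so that $Y_0=5N$. If $\ell_i=3$, stop and apply Lemma~\ref{lem:three}. Otherwise let $j_i$ be the least $j\ge4$ with $D_j\ge\ell_i$. Note that $j_i\le\ell_i$. If $c_j(\lambda)\ge(m\ell_i)^6Y_i$ for some $j$ with $j_i\le j\le\ell_i$, stop and apply Lemma~\ref{lem:cut}. If not, set $\ell_{i+1}=j_i-1$. In this case
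\[ Y_{i+1}\le Y_i+\ell_i^2(m\ell_i)^6Y_i\le(m\ell_i)^8Y_i . \]

Suppose that $\ell_{i+1}\ge4$. By the minimality of $j_i$ we have $\ell_i>D_{\ell_{i+1}}$. Since $m\ge3$, we have $D_j\ge\binom{j+1}2\ge j^{3/2}$, and $D_j\ge m$ for $j\ge2$. Hence $\ell_{i+1}<\ell_i^{2/3}$ and $m<\ell_i$. Taking products over those $i$ with $\ell_i\ge4$, we get
\[ \prod_i\ell_i\le N^3\quad\text{and}\quad\prod_im\ell_i\le mN^6 . \]
Therefore every $Y_i$ is at most $5N(mN^6)^8$. Whichever lemma ends the process gives a reduction of size polynomial in $m$ and $N$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:large}, \ref{thm:period} and \ref{thm:general}}\label{sec:proofs}

Let $q+1$ be a prime with $N<q+1\le2N$, and put $w=mq$. By Lemma~\ref{lem:J},
\begin{equation}\label{eq:rect}
H\bigl((qk),\,w\,\omega_k\bigr)\ne0\quad\text{for $1\le k\le N$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
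If $|\bar\lambda|<N^{27}$, then Lemma~\ref{lem:stable} shows that the multiplicity is the same as for the triple with the same bodies and $m=n=2N^{27}$.

Suppose that $|\bar\lambda|\ge N^{27}$. Then $c_k(\lambda)\ge N^{25}$ for some $k$ with $2\le k\le N$. Subtract rectangles $w\,\omega_s$ from $\lambda$, one at a time and for as long as possible, subject to leaving a partition $\lambda^\circ$ with
\[ c_k(\lambda^\circ)\ge N^{25}\quad\text{and}\quad n^\circ:=|\lambda^\circ|/m\ge2N+2. \]
When the process stops, either $n^\circ<2N+2+qN$, or $c_s(\lambda^\circ)<w+N^{25}\le2w$ for all $s$. In both cases $n^\circ\le3N^3$. Hence $2(n^\circ)^6\le N^{25}\le c_k(\lambda^\circ)$.

Let $\nu^\circ$ be the partition of $n^\circ$ with body $\bar\nu$. It exists because $n^\circ\ge2N$. By Proposition~\ref{prop:regular}, the triple $(\nu^\circ,m,\lambda^\circ)$ is positive. By \eqref{eq:mult} and \eqref{eq:rect}, so is $(\nu,m,\lambda)$.
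\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period}(i)]
If $C$ is large enough then $\nu-(qk)$ and $\lambda-w\,\omega_k$ are partitions. If the smaller triple is positive, then so is the larger, by \eqref{eq:mult} and \eqref{eq:rect}.

Conversely, suppose that the larger triple is positive. Write $\lambda=\lambda^\circ+w\eta$ using Proposition~\ref{prop:reduction}. If $C>C_0$ then $c_k(\lambda)>|\lambda^\circ|$, and so $\eta-\omega_k$ is a partition. Applying \eqref{eq:mult} and \eqref{eq:rect} to $\lambda^\circ+w(\eta-\omega_k)$ shows that the smaller triple is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period}(ii)]
Put $\lambda^-=\lambda-2n\omega_k$. We may assume that $\ell(\lambda)\le n$, since otherwise neither triple is positive. For $s\le n$, let $u$ be the product of the images of $[1,\ldots,s]$ under the powers of an $n$-cycle. The sum of the squares of the $S_n$-translates of $u$ is a non-zero invariant in $Z(2n\omega_s)$, because $u$ has real coefficients. Multiplication by this invariant, for $s=k$, embeds $Z(\lambda^-)$ in $Z(\lambda)$. It remains to show that every irreducible summand of $Z(\lambda)$ appears in $Z(\lambda^-)$.

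First let $n\ge5$ and $c_k(\lambda)\ge2n^9$. If $2\le k\le n-2$, apply Proposition~\ref{prop:regular} to $\lambda^-$. If $k=n$, then $Z(\lambda)=[1,\ldots,n]^{2n}Z(\lambda^-)$, and the two modules are isomorphic.

Let $k=1$. If $c_s(\lambda)\ge2n^6$ for some $s$ with $2\le s\le n-1$, then Proposition~\ref{prop:regular} again applies to $\lambda^-$. Suppose not. Dividing by a power of $[1,\ldots,n]$ twists both modules by the same power of the sign representation, so we may assume that $c_n(\lambda)=0$. Then $|\bar\lambda|\le n^8\le|\lambda^-|/n$. Two applications of Lemma~\ref{lem:stable}(i) give $Z(\lambda^-)\cong Z(\lambda)$.

Let $k=n-1$ and put $\lambda^*=(\lambda_1-\lambda_n,\ldots,\lambda_1-\lambda_2,0)$. Dualizing the $\GL_n$-module with highest weight $\lambda$ and tensoring with $\det^{\lambda_1}$ gives
\[ Z(\lambda^*)\cong Z(\lambda)\otimes\sgn^{\lambda_1}. \]
We have $c_1(\lambda^*)=c_{n-1}(\lambda)$ and $(\lambda^-)^*=\lambda^*-2n\omega_1$, and the first parts of $\lambda$ and $\lambda^-$ have the same parity. So this case follows from the case $k=1$.

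Finally let $n\le4$. The algebra $R=\bigoplus_\lambda Z(\lambda)$ is finitely generated, being the ring of invariants of a torus acting on the algebra generated by the minors. Hence $R^{S_n}$ is finitely generated, and each isotypic component of $R$ is a finitely generated $R^{S_n}$-module. If $S^\nu$ appears in $Z(\lambda)$, then some non-zero element of this isotypic component of $Z(\lambda)$ is a module generator multiplied by a product of algebra generators. Delete equal algebra generators in batches of $2n$. This gives $\lambda=\lambda^\circ+2n\eta$, where $\eta$ is a partition, $S^\nu$ appears in $Z(\lambda^\circ)$, and $|\lambda^\circ|$ is bounded by an absolute constant. If $c_k(\lambda)$ exceeds this constant then $\eta-\omega_k$ is a partition. Multiplying by the invariants constructed above shows that $S^\nu$ appears in $Z(\lambda^-)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
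Put $\alpha=\mu-(2kn^5)$ and $\beta=\lambda-2n^6\omega_k$. The hypotheses say that $\alpha$ and $\beta$ are partitions with $\beta\unlhd n\alpha$. Both have at most $n$ parts.

By the Schur--Horn theorem, there is a Hermitian $n\times n$ matrix $M$ with eigenvalues $\alpha$ and diagonal $\beta/n$. Let $U$ be the diagonal matrix whose entries are the $n$ distinct $n$th roots of unity. Then $\sum_{i=1}^nU^iMU^{-i}$ is diagonal, with entries $\beta$.

The theorems of Klyachko and of Knutson and Tao \cite{KT,Fulton} state that, for partitions with at most $n$ parts, $s_\beta$ appears in a product of Schur functions if and only if there are Hermitian $n\times n$ matrices, having the partitions labelling the factors as their spectra, whose sum has spectrum $\beta$. Hence $Z(\alpha,\beta)\ne0$. By Lemmas~\ref{lem:sep} and~\ref{lem:cross}(i), $Z(\mu,\lambda)$ contains a regular representation of $S_n$.
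\end{proof}

\section{Applications and limits of the reduction}\label{sec:apps}

\begin{proof}[Proof of Corollary~\ref{cor:kernel}]
Suppose that $m<2N^{27}$. By Theorem~\ref{thm:period}(i), we may reduce each $c_k(\lambda)$ modulo $mq$ until it is less than $(mN)^C$. This takes one division for each $k$, and the resulting partition has size polynomial in $N$. If instead $n<2N^{27}$, use Theorem~\ref{thm:period}(ii) in the same way.

In the remaining case, Theorem~\ref{thm:large} applies. If $|\bar\lambda|\ge N^{27}$, return a fixed positive triple. Otherwise return the triple with the same bodies and $m=n=2N^{27}$.
\end{proof}

It follows that positivity of an $N$-bounded triple can be decided in $2^{N^{O(1)}}$ steps, plus a number of steps polynomial in $\log(mn)$. It also follows that the vanishing problem for $s_{(n)}\circ s_{(m)}$ is no harder when $m$, $n$ and the parts of $\lambda$ are given in binary than when they are given in unary. By \cite{FI}, the reduced cases cannot all be decided in time polynomial in $N$ unless $\mathrm P=\mathrm{NP}$.

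\begin{corollary}
There is an absolute constant $C''$ such that, for all $m,N\ge3$, the semigroup of partitions $\lambda$ with at most $N$ parts such that $s_\lambda$ appears in some $s_{(n)}\circ s_{(m)}$ is generated by partitions of size at most $(mN)^{C''}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:reduction} and \eqref{eq:rect}, it is generated by the rectangles $w\,\omega_k$ and its elements of size at most $(mN)^{C_0}$.
\end{proof}

Hermite reciprocity says that $s_{(a)}\circ s_{(b)}$ and $s_{(b)}\circ s_{(a)}$ agree in two variables. For sets of constituents, it extends to a number of variables that grows as a power of $\min(a,b)$.

\begin{corollary}
If $N\ge3$ and $a,b\ge2N^{27}$, then $s_{(a)}\circ s_{(b)}$ and $s_{(b)}\circ s_{(a)}$ have the same constituents $s_\lambda$ with $\ell(\lambda)\le N$.
\end{corollary}

\begin{proof}
The criterion in Theorem~\ref{thm:large} depends only on $\bar\lambda$.
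\end{proof}

We end with two families of partitions that never appear. The first shows that periodicity in Theorem~\ref{thm:period}(i) cannot be replaced by positivity, and explains the role of $D_j$ in Lemma~\ref{lem:cut}. The second gives the quadratic lower bound mentioned in the introduction.

\begin{proposition}\label{prop:vanish}
Suppose that the first column of $\lambda$ has length $N$ and that all other columns have length at most $j$. Then $s_\lambda$ does not appear in $s_{(n)}\circ s_{(m)}$ if $N>D_j$, or if $j=2$ and $\lambda_2\le\binom N2$.
\end{proposition}

\begin{proof}
Suppose that $f_T\ne0$. The boxes of the first column lie in distinct blocks, because $F$ is symmetric and $\eps_N$ is alternating. All other boxes of these blocks lie in columns of length at most $j$. So $f_T$ is obtained by contracting
\[ \iota_F(e_1)\wedge\cdots\wedge\iota_F(e_N)\in\textstyle\bigwedge^N\Sym^{m-1}V_j^* \]
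with further tensors, where $\iota_F$ is as in the proof of Lemma~\ref{lem:cut}. Hence $N\le D_j$.

If $j=2$, then any $N$ distinct monomials of degree $m-1$ in $x_1$ and $x_2$ have total degree at least $\binom N2$ in $x_2$. The remaining columns supply only $\lambda_2-1$ factors $e_2$. Hence $\lambda_2>\binom N2$.
\end{proof}

\end{document}
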